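\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Occupation times of the telegraph process]{Occupation times of the telegraph process: universality and a converse to the arcsine law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a locally integrable function that is bounded on one side. We prove that the time average of $f$ along the telegraph process has a limit distribution if and only if $f$ has Ces\`aro limits at $\pm\infty$. In particular, the only possible limits are arcsine laws and point masses. The ``if'' part confirms a conjecture of Bogachev and Ratanov and needs no boundedness. The ``only if'' part rests on a rigidity theorem for Brownian motion, and for bounded $f$ it also holds for Brownian motion and random walks. In addition, we find the exact law of the occupation time of a half-line for an arbitrary distribution of velocities. It equals the Bogachev--Ratanov law whenever that distribution is symmetric with no atom at zero.
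\end{abstract}

\maketitle

\section{Introduction}

Write $H:=\one_{(0,\infty)}$, and let $(B_t,\,t\ge0)$ be a standard Brownian motion with $B_0=0$. The time that the path $a+B_t$ spends above zero during $[0,1]$ is
\begin{equation}\label{eq:h}
\fh(a):=\int_0^1H(a+B_t)\,\rmd t,\qquad a\in\RR .
\end{equation}
P.~L\'evy \cite{Levy} showed that $\fh(0)$ obeys the \emph{arcsine law}, with density $\pi^{-1}(y(1-y))^{-1/2}$ on $(0,1)$. This law persists, in the long-time limit, when $H$ is replaced by a probing function $f$ that resembles a step only on average, in the sense that the finite limits
\begin{equation}\label{eq:Ces}
f_\pm:=\lim_{y\to\pm\infty}\frac1y\int_0^yf(u)\,\rmd u
\end{equation}
exist. For bounded $f$, this was proved by R.~Khasminskii \cite{Khas} for a class of diffusions, and by D.~Dolgopyat, M.~Lenci and P.~N\'andori \cite[Theorem~1.2]{DLN} for centred random walks of finite variance.

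This paper is concerned with the \emph{telegraph process}
\begin{equation}\label{eq:X}
X_t:=V_0\int_0^t(-1)^{N_u}\,\rmd u,\qquad t\ge0,
\end{equation}
and its time averages
\begin{equation}\label{eq:eta}
\eta_T(x;f):=\frac1T\int_0^Tf(x+X_t)\,\rmd t .
\end{equation}
Here $N$ is a Poisson process of rate $\lambda$, and the initial velocity $V_0\in\{-c,c\}$ is either fixed or random and independent of $N$. L.~Bogachev and N.~Ratanov \cite{BR} computed the law of $\eta_T(x;H)$ for every $T$. They also proved a limit theorem for $\eta_T(x;f)$ when $f$ is bounded, piecewise continuous and has ordinary limits at $\pm\infty$ \cite[Theorem~2.4]{BR}. On the evidence of simulations, they conjectured that \eqref{eq:Ces} is enough \cite[Section~8]{BR}.

Our principal result is that \eqref{eq:Ces} is both sufficient and \emph{necessary}. For fixed $\lambda,c,x$ and any locally integrable $f$ bounded above or below,
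\[
\eta_T(x;f)\text{ converges in distribution as }T\to\infty
\iff \text{the limits \eqref{eq:Ces} exist.}
\]
Nothing is assumed about the limit law on the left. To our knowledge, the necessity is new even for Brownian motion and for the simple random walk, and we prove it there too. The classical converse theorems of Darling and Kac \cite{DK}, Lamperti \cite{Lamp}, Getoor and Sharpe \cite{GS} and Watanabe \cite{Wat} address a different question: they take an integrable function, or the indicator of one side of the state space, and characterize the \emph{processes} for which a limit exists. In our problem the mean of $\eta_T$ detects only the even part of $f$, so a linear Tauberian theorem does not suffice. We use instead the spectral theory of the Schr\"odinger operator in the Feynman--Kac formula.

We also extend the exact distribution of \cite[Theorem~2.1]{BR}. Singh and Kundu \cite{SK} observed that the time at which the telegraph process attains its maximum has this same distribution. Mori, Le~Doussal, Majumdar and Schehr \cite{MLMS} then deduced from Sparre Andersen's theorem that, for one coordinate of an isotropic run-and-tumble particle, the survival probability and the law of the time of the maximum depend neither on the dimension nor on the distribution of speeds. Those quantities can be read off at the turning points of the path, whereas the occupation time also involves the zero crossings inside the runs. We show that it is nevertheless universal, and we compute its law for asymmetric velocities as well.

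The results are stated in Section~\ref{sec:res}. Section~\ref{sec:mart} develops a martingale identity used in the limit theorems. Theorems \ref{th1}--\ref{th4} are proved in Sections \ref{sec:1}--\ref{sec:4}, in that order, and Section~\ref{sec:concl} discusses the sharpness of the hypotheses.

\section{Statement of the main results}\label{sec:res}

We begin with the exact law. Let $\mu$ be any probability measure on $\RR$, let $V_1,V_2,\dots$ be i.i.d.\ with law $\mu$, and let $\Pi$ be an independent Poisson process of rate $\gamma$. Set
\[
Y_t:=\int_0^tV_{1+\Pi_u}\,\rmd u,\qquad \zeta_T:=\frac1T\int_0^TH(Y_t)\,\rmd t .
\]
For $\mu=\frac12(\delta_c+\delta_{-c})$ and $\gamma=2\lambda$, the process $Y$ is \eqref{eq:X} with symmetric $V_0$. Other two-point laws give the telegraph processes with unequal speeds and switching rates.

Let $S_n:=V_1\xi_1+\dots+V_n\xi_n$, where the $\xi_i$ are independent standard exponential variables, independent of the $V_i$. Define $p_k^\pm$ by
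\begin{equation}\label{eq:p}
\begin{aligned}
\sum_{k\ge0}p_k^+z^k&=\exp\sum_{n\ge1}\frac{z^n}{n}\,\PP\{S_n>0\},\\
\sum_{k\ge0}p_k^-z^k&=\exp\sum_{n\ge1}\frac{z^n}{n}\,\PP\{S_n\le0\},
\end{aligned}
\end{equation}
and put
\[
\varphi_\pm(t):=\rme^{-\gamma t}\sum_{k\ge1}p_k^\pm\,\frac{(\gamma t)^{k-1}}{(k-1)!}.
\]
We use the conventions $\mathrm{Beta}(0,n):=\delta_0$ and $\mathrm{Beta}(n,0):=\delta_1$.

\begin{theorem}\label{th1}
Given $\Pi_T=n-1$, the law of $\zeta_T$ is $\sum_{k=0}^np_k^+p_{n-k}^-\,\mathrm{Beta}(k,n-k)$. Its unconditional law on $[0,1]$ is
\begin{equation}\label{eq:exact}
\varphi_-(T)\,\delta_0(\rmd y)+\varphi_+(T)\,\delta_1(\rmd y)
+\gamma T\,\varphi_+(Ty)\,\varphi_-(T(1-y))\,\rmd y .
\end{equation}
If $\mu$ is symmetric and $\mu(\{0\})=0$, then this law does not depend on $\mu$, and
\begin{equation}\label{eq:Bessel}
\varphi_\pm(t)=\tfrac12\,\rme^{-\gamma t/2}\bigl(I_0(\gamma t/2)+I_1(\gamma t/2)\bigr),
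\end{equation}
where $I_0,I_1$ are the modified Bessel functions.
\end{theorem}

\begin{remark}
With $\gamma=2\lambda$, formulas \eqref{eq:exact} and \eqref{eq:Bessel} give the law found in \cite[Theorem~2.1]{BR}. That law therefore holds with no moment condition on the velocities. By projection, it also gives the time that an isotropic random flight in any dimension spends in a half-space, when started on its boundary.
\end{remark}

We now return to the process \eqref{eq:X}. Its paths consist of linear pieces of slope $\pm c$, so \eqref{eq:eta} makes sense for every locally integrable $f$. As in \cite{BR}, the parameters $\lambda,c,x$ may depend on $T$, subject to
\begin{equation}\label{eq:reg}
\lambda T\to\infty,\qquad \sigma_T:=\sqrt{c^2T/\lambda}\to\infty,\qquad x/\sigma_T\to a\in\RR
\end{equation}
as $T\to\infty$. Fixed parameters satisfy \eqref{eq:reg} with $a=0$. The next theorem contains the conjecture of \cite{BR}.

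\begin{theorem}\label{th2}
Assume \eqref{eq:reg}, and let $f$ be locally integrable and satisfy \eqref{eq:Ces}. Then
\begin{equation}\label{eq:lim}
\eta_T(x;f)\xrightarrow{d}f_-+(f_+-f_-)\,\fh(a).
\end{equation}
Moreover, with $f_0:=f-f_--(f_+-f_-)H$, we have for all large $T$
\begin{equation}\label{eq:rate}
\bigl(\EE\,\eta_T(x;f_0)^2\bigr)^{1/2}\le C\sup_{y\in\RR}\frac{1}{\sigma_T+|y|}\left|\int_0^yf_0(u)\,\rmd u\right|,
\end{equation}
where $C$ depends only on $a$.
\end{theorem}

An explicit formula for the law of $\fh(a)$ is given in \cite[Section~2 and Appendix~B]{BR}. The key to the converse is the following rigidity property.

\begin{theorem}\label{th3}
Let $g:\RR\to\RR$ be bounded and measurable. If the law of $\int_0^1g(rB_t)\,\rmd t$ is the same for all $r>0$, then $g$ is a.e.\ constant on each of the half-lines $(-\infty,0)$ and $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{th4}
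Assume \eqref{eq:reg}, with $\sigma_T$ continuous in $T$.

\textup{(a)} Let $a=0$, and let $f$ be locally integrable and bounded above or below. Then $\eta_T(x;f)$ converges in distribution to a real random variable if and only if the limits \eqref{eq:Ces} exist. In that case the limit is $f_-+(f_+-f_-)\fh(0)$.

\textup{(b)} Let $a\ne0$, and let $f$ be bounded and measurable. Then $\eta_T(x;f)\xrightarrow{d}\fh(a)$ if and only if \eqref{eq:Ces} holds with $f_-=0$ and $f_+=1$.
\end{theorem}

The one-sided bound in part (a) cannot be omitted; see Section~\ref{sec:concl}. The same method gives the converse of \cite[Theorem~1.2]{DLN} and of the Brownian case of \cite{Khas}.

\begin{corollary}\label{cor}
Let $(W_n)$ be a random walk on $\ZZ$ with $W_0=0$, whose steps have mean zero, finite positive variance and maximal span $1$. Let $f:\ZZ\to\RR$ be bounded. If $n^{-1}\sum_{k=1}^nf(W_k)$ converges in distribution, then both limits $\lim_{n\to\infty}n^{-1}\sum_{k=1}^nf(\pm k)$ exist. Similarly, if $f:\RR\to\RR$ is bounded and measurable and $T^{-1}\int_0^Tf(B_t)\,\rmd t$ converges in distribution, then the limits \eqref{eq:Ces} exist.
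\end{corollary}

\section{A martingale identity and applications}\label{sec:mart}

Put $\Lambda:=\lambda T$ and $Z_t:=(x+X_{Tt})/\sigma_T$ for $0\le t\le1$. Then
\begin{equation}\label{eq:resc}
\eta_T(x;f)=\int_0^1f(\sigma_TZ_t)\,\rmd t,\qquad \rmd Z_t=\sqrt\Lambda\,J_t\,\rmd t,
\end{equation}
where $J_t\in\{-1,1\}$ changes sign at the jumps of $N_{Tt}$. Write $\tilde N_t:=N_{Tt}-\Lambda t$. We use the standard invariance principle: if $\Lambda\to\infty$ and $Z_0\to a$, then $Z$ converges weakly in $C[0,1]$ to $a+B$ (see \cite[\S12.1]{EK} or \cite[Theorem~1.1]{BR}).

For a locally integrable $h$, define
\[
G_h(z):=\int_0^zh(u)\,\rmd u,\quad \Phi_h(z):=\int_0^zG_h(u)\,\rmd u,\quad \|h\|_*:=\sup_z\frac{|G_h(z)|}{1+|z|}.
\]
Note that $|\Phi_h(z)|\le\|h\|_*(1+|z|)^2$. Applying It\^o's formula to a second primitive is a classical device for diffusions (cf.\ \cite{Kul,KK}). The next lemma is its counterpart for the telegraph process, with the first-order correction familiar from random evolutions \cite[Ch.~12]{EK}.

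\begin{lemma}\label{lm:mart}
For every locally integrable $h$,
\begin{equation}\label{eq:mart}
\int_0^1h(Z_t)\,\rmd t=\Bigl[2\Phi_h(Z_t)+\frac{J_tG_h(Z_t)}{\sqrt\Lambda}\Bigr]_{t=0}^{t=1}+M,
\end{equation}
where $\EE M=0$ and $\EE M^2=4\int_0^1\EE\,G_h(Z_t)^2\,\rmd t$. If $\Lambda\ge1$, then $\sup_{t\le1}\EE Z_t^4\le C$ and
\begin{gather}
\EE\Bigl(\int_0^1h(Z_t)\,\rmd t\Bigr)^2\le C\|h\|_*^2,\label{eq:L2}\\
\Bigl|\EE\int_0^1h(Z_t)\,\rmd t-2\,\EE\bigl[\Phi_h(Z_1)-\Phi_h(Z_0)\bigr]\Bigr|\le C\Lambda^{-1/2}\|h\|_*,\label{eq:mean}
\end{gather}
where $C$ depends only on an upper bound for $|Z_0|$.
\end{lemma}

\begin{proof}
Since $G_h$ is locally absolutely continuous and $Z$ is piecewise linear with non-zero slopes, we have pathwise
\begin{align*}
\rmd\Phi_h(Z_t)&=\sqrt\Lambda\,J_tG_h(Z_t)\,\rmd t,\\
\rmd\bigl(J_tG_h(Z_t)\bigr)&=\sqrt\Lambda\,h(Z_t)\,\rmd t-2J_{t-}G_h(Z_t)\,(\rmd\tilde N_t+\Lambda\,\rmd t).
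\end{align*}
This gives \eqref{eq:mart} with $M=2\Lambda^{-1/2}\int_0^1J_{t-}G_h(Z_t)\,\rmd\tilde N_t$. The integrand is predictable, and it is bounded because $|Z_t-Z_0|\le\sqrt\Lambda$. The two moments of $M$ follow.

In the same way, $\rmd J_t=-2J_{t-}(\rmd\tilde N_t+\Lambda\,\rmd t)$ yields
\[
Z_t=Z_0-\frac{J_t-J_0}{2\sqrt\Lambda}-\frac1{\sqrt\Lambda}\int_0^tJ_{u-}\,\rmd\tilde N_u .
\]
By the Burkholder--Davis--Gundy inequality, the fourth moment of the last term is at most $C\Lambda^{-2}\EE N_T^2\le2C$. Hence $\EE Z_t^4$ is bounded. Estimating each term of \eqref{eq:mart} now gives \eqref{eq:L2} and \eqref{eq:mean}.
\end{proof}

\begin{lemma}\label{lm:cont}
Let $Z^n$ be processes as above with $\Lambda_n\to\infty$ and $Z_0^n\to a$. Let $h_n$ be locally integrable, let $g$ be bounded and measurable, and suppose that $G_{h_n}\to G_g$ locally uniformly. Then
\[
\int_0^1h_n(Z^n_t)\,\rmd t\xrightarrow{d}\int_0^1g(a+B_t)\,\rmd t .
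\]
\end{lemma}

\begin{proof}
Fix $L,\delta>0$ and a bounded continuous $\tilde g$ with $\int_{-L}^L|g-\tilde g|\le\delta$. Then $\limsup_n\|(h_n-\tilde g)\one_{[-L,L]}\|_*\le\delta$. By \eqref{eq:L2}, replacing $h_n$ by $\tilde g$ on the event $\{\max|Z^n|<L\}$ changes the integral by at most $C\delta+o(1)$ in $L^2$. By the invariance principle, $\int_0^1\tilde g(Z^n_t)\,\rmd t$ converges in law to $\int_0^1\tilde g(a+B_t)\,\rmd t$. Finally, replacing $\tilde g$ by $g$ on $\{\max|a+B|<L\}$ costs at most $\delta\int_0^1(2\pi t)^{-1/2}\,\rmd t\le\delta$ in $L^1$.

Thus the expectations of a bounded Lipschitz function of the two integrals in the lemma differ, in the upper limit, by $O(\delta+\PP\{\max|a+B|\ge L\})$. The implied constant does not depend on $L$ or $\delta$. Let $\delta\to0$ and $L\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:1}

As in \cite{MLMS}, we take a Laplace transform in time and aim at the walk $(S_n)$. The zero crossings are handled by measuring each run in ``optical depth'', as is done in radiative transfer.

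Fix $v_1,\dots,v_n\in\RR$. For $\tau\in(0,\infty)^n$, let $t_j:=\tau_1+\dots+\tau_j$, and let $y(t)$ be the continuous path from $0$ with velocity $v_j$ on $(t_{j-1},t_j)$. Denote by $A_+(\tau)$ and $A_-(\tau)$ the times it spends in $(0,\infty)$ and $(-\infty,0]$ up to $t_n$.

\begin{lemma}\label{lm:opt}
Let $K_n$ be the number of $j\in\{1,\dots,n\}$ with $v_1\xi_1+\dots+v_j\xi_j>0$. For all $q_+,q_->0$,
\[
\int_{(0,\infty)^n}\rme^{-q_+A_+(\tau)-q_-A_-(\tau)}\,\rmd\tau=\EE\bigl[q_+^{-K_n}q_-^{-(n-K_n)}\bigr].
\]
\end{lemma}

\begin{proof}
Let $q(y):=q_+$ for $y>0$ and $q(y):=q_-$ for $y\le0$. Set $e_j:=\int_{t_{j-1}}^{t_j}q(y(t))\,\rmd t$, so that the integrand equals $\rme^{-e_1-\dots-e_n}$. We have
\[
s_j:=v_1e_1+\dots+v_je_j=\int_0^{y(t_j)}q(u)\,\rmd u,
\]
so $s_j$ and $y(t_j)$ have the same sign. For fixed $\tau_1,\dots,\tau_{j-1}$, the map $\tau_j\mapsto e_j$ is an increasing piecewise linear bijection of $(0,\infty)$. Its derivative is $q(y(t_j))=q(s_j)$, except at one point at most. Changing variables successively for $j=n,\dots,1$ turns the integral into
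\[
\int_{(0,\infty)^n}\prod_{j=1}^n\frac{\rme^{-e_j}\,\rmd e_j}{q(s_j)},
\]
which is the stated expectation.
\end{proof}

Now take $v_j=V_j$, so that $K_n=\#\{1\le j\le n:S_j>0\}$. Sparre Andersen's theorem \cite[\S\S XII.7--8]{Feller} states that, for any random walk, $\PP\{K_n=k\}=p_k^+p_{n-k}^-$ with $p_k^\pm$ as in \eqref{eq:p}. On the event $\{\Pi_t=n-1\}$, the ordered jump times have the constant density $\gamma^{n-1}\rme^{-\gamma t}$. Apply Lemma~\ref{lm:opt} with $q_+=\gamma+s+\beta$ and $q_-=\gamma+s$, where $s,\beta>0$. This gives
\[
\int_0^\infty\rme^{-st}\,\EE\bigl[\rme^{-\beta t\zeta_t};\,\Pi_t=n-1\bigr]\,\rmd t
=\sum_{k=0}^n\frac{\gamma^{n-1}p_k^+p_{n-k}^-}{(\gamma+s+\beta)^k(\gamma+s)^{n-k}} .
\]
By the convolution theorem, the $k$th term is the Laplace transform of
\[
t\mapsto p_k^+p_{n-k}^-\,\frac{\rme^{-\gamma t}(\gamma t)^{n-1}}{(n-1)!}\int_{[0,1]}\rme^{-\beta ty}\,\mathrm{Beta}(k,n-k)(\rmd y).
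\]
All these functions are continuous in $t$, so uniqueness of Laplace transforms gives the conditional law. Multiply it by $\PP\{\Pi_T=n-1\}$ and sum over $n$. The terms $k=0$ and $k=n$ produce the atoms in \eqref{eq:exact}. The other terms, indexed by $k\ge1$ and $l=n-k\ge1$, produce the density
\[
\gamma T\rme^{-\gamma T}\sum_{k,l\ge1}p_k^+p_l^-\,\frac{(\gamma Ty)^{k-1}}{(k-1)!}\,\frac{(\gamma T(1-y))^{l-1}}{(l-1)!},
\]
as required.

If $\mu$ is symmetric with no atom at $0$, then $S_n$ is symmetric and has no atoms. Both series in \eqref{eq:p} then equal $(1-z)^{-1/2}$. Hence $\varphi_\pm$ has Laplace transform $\gamma^{-1}\bigl(\sqrt{1+\gamma/s}-1\bigr)$, which is also the transform of the right-hand side of \eqref{eq:Bessel}. This proves Theorem~\ref{th1}.

\section{Proof of Theorem \ref{th2}}\label{sec:2}

Let $F_0(y):=\int_0^yf_0(u)\,\rmd u$. The primitive of $h_T:=f_0(\sigma_T\,\cdot)$ is $F_0(\sigma_Tz)/\sigma_T$, so
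\[
\|h_T\|_*=\sup_y\frac{|F_0(y)|}{\sigma_T+|y|}.
\]
Thus \eqref{eq:rate} follows from \eqref{eq:resc} and \eqref{eq:L2}. By \eqref{eq:Ces}, for each $\delta>0$ there is $C_\delta$ such that $|F_0(y)|\le\delta|y|+C_\delta$. Hence $\|h_T\|_*\le\delta+C_\delta/\sigma_T$, and $\eta_T(x;f_0)\to0$ in $L^2$. Lemma~\ref{lm:cont} with $h_n=g=H$ gives $\eta_T(x;H)\xrightarrow{d}\fh(a)$, and \eqref{eq:lim} follows.

\section{Proof of Theorem \ref{th3}}\label{sec:3}

We may assume that $g$ is not a.e.\ constant. After an affine change and a modification on a null set, we have $0\le g\le1$, with essential infimum $0$ and essential supremum $1$. It suffices to show that \emph{$g=0$ a.e.\ on one of the two half-lines}. Indeed, the same assertion for $1-g$ then gives $g=1$ a.e.\ on a half-line, which must be the other one.

Let $\nu$ be the common law of the variables $\int_0^1g(rB_t)\,\rmd t$, and let
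\[
R(z):=\int\frac{\nu(\rmd y)}{y-z},\qquad z\in\mathbb C\setminus[0,\infty).
\]
The plan is as follows. Scale invariance expresses $R(z)$ through the operator $-\rmd^2/\rmd x^2+\theta(g-z)$ for \emph{every} $\theta>0$. If $g$ is non-zero on both sides of the origin, then for small $z$ and a well-chosen large $\theta$ the origin is trapped between two barriers. This makes $R(z)$ almost real, which is impossible because $\nu$ has mass near $0$. The idea that barriers and a non-resonant parameter decouple a finite interval from the rest of the line comes from localization theory; see Simon and Spencer \cite{SS} and Kirsch, Molchanov and Pastur \cite{KMP}.

\begin{lemma}\label{lm:supp}
Let $h$ be bounded and measurable, and let $a,\delta\in\RR$. If $\int_0^1h(a+B_t)\,\rmd t\ge\delta$ a.s., then $h\ge\delta$ a.e.
\end{lemma}

\begin{proof}
Let $y$ be a Lebesgue point of $h$, and let $\rmd U_t=k(y-U_t)\,\rmd t+\rmd B_t$ with $U_0=a$ and $k>0$. By Girsanov's theorem, the laws of $U$ and $a+B$ on $C[0,1]$ are equivalent. Therefore $\int_0^1\EE h(U_t)\,\rmd t\ge\delta$. The variable $U_t$ is Gaussian with mean $y+(a-y)\rme^{-kt}$ and variance $(1-\rme^{-2kt})/(2k)$. For fixed $t>0$ and $k\to\infty$, its standard deviation tends to zero, and the distance from its mean to $y$ is of smaller order. Hence $\EE h(U_t)\to h(y)$, and dominated convergence gives $h(y)\ge\delta$.
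\end{proof}

\begin{lemma}\label{lm:FK}
Let $\theta>0$ and $z=E+\rmi\eps$, with $0\le E\le1$ and $0<\eps\le1$. There is $u\in W^{2,\infty}_{\rm loc}(\RR)$ such that
\begin{equation}\label{eq:u}
-u''+\theta(g-z)u=\theta,\qquad u(0)=R(z),\qquad \sup|u|\le C\eps^{-2},
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The function $g(\cdot/\sqrt\theta)$ satisfies the hypothesis of the theorem with the same $\nu$. If $\tilde u$ solves \eqref{eq:u} for this function with parameter $1$, then $\tilde u(\sqrt\theta\,\cdot)$ solves it for $g$ with parameter $\theta$. So we may take $\theta=1$.

The operator $A:=-\rmd^2/\rmd x^2+g$ with domain $H^2(\RR)$ is self-adjoint and non-negative. Let $z$ range over the connected set $D:=\{|z|<2\}\setminus[0,\infty)$, and put $d:=\operatorname{dist}(z,[0,\infty))$. Since $\|v\|_2\le d^{-1}\|(A-z)v\|_2$ and $|g-z|\le3$, we have
\begin{equation}\label{eq:H2}
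\|v\|_{H^2}\le Cd^{-1}\|(A-z)v\|_2,\qquad v\in H^2(\RR).
\end{equation}

We estimate $u_j:=(A-z)^{-1}\one_{[j,j+1)}$, $j\in\ZZ$, by the method of Combes and Thomas \cite{CT}. Given $x$, choose a bounded $C^2$ function $p$ with $|p'|\le1$, $|p''|\le1$, $p(j)=0$ and $p(x)=|x-j|$. For $0<\alpha\le1$, the function $v:=\rme^{\alpha p}u_j$ lies in $H^2$ and satisfies
\[
(A-z)v=\rme^{\alpha p}\one_{[j,j+1)}-2\alpha p'v'-(\alpha p''-\alpha^2p'^2)v .
\]
Thus $\|(A-z)v\|_2\le\rme+4\alpha\|v\|_{H^2}$. Take $\alpha=c_1d$ with a small absolute constant $c_1>0$. Then \eqref{eq:H2} gives $\|v\|_{H^2}\le Cd^{-1}$, and the Sobolev inequality gives
\[
|u_j(x)|\le Cd^{-1}\rme^{-c_1d|x-j|}.
\]
Consequently $u:=\sum_ju_j$ converges locally uniformly in $(x,z)\in\RR\times D$, and $|u|\le Cd^{-2}$. It solves the differential equation in the sense of distributions, so it belongs to $W^{2,\infty}_{\rm loc}$. Also, $u(0)$ is analytic in $z\in D$.

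For real $z\in(-2,0)$, we apply the Feynman--Kac formula to each $u_j$ and sum:
\[
u(0)=\int_0^\infty\rme^{zt}\,\EE\exp\Bigl(-\int_0^tg(B_{2s})\,\rmd s\Bigr)\rmd t
=\int_0^\infty\!\!\int\rme^{(z-y)t}\,\nu(\rmd y)\,\rmd t=R(z).
\]
The second equality uses Brownian scaling and the hypothesis with $r=\sqrt{2t}$. By analytic continuation, $u(0)=R(z)$ throughout $D$.
\end{proof}

Let $\chi(x;\theta,z)$ be the solution of
\[
\chi''=\theta(g-z)\chi,\qquad \chi(0)=0,\quad\chi'(0)=1 .
\]
Picard iteration shows that $\chi(\pm1;\theta,z)$ is entire in $(\theta,z)$ and is bounded in modulus by $\exp\sqrt{|\theta|(1+|z|)}$. So it has order at most $\frac12$ in each variable.

For a bounded interval $\Delta$, equip $H_0^1(\Delta)$ with the inner product $\langle v,w\rangle=\int_\Delta v'\bar w'$ and its norm $\|\cdot\|$. Given $E\ge0$, define compact self-adjoint operators on this space by
\[
\langle K_\Delta v,w\rangle=\int_\Delta(g-E)v\bar w,\qquad \langle M_\Delta v,w\rangle=\int_\Delta v\bar w .
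\]
We omit the subscript when $\Delta=(-1,1)$. The eigenvalues of $M_\Delta$ are $|\Delta|^2/(\pi n)^2$, $n\ge1$, and $-K_\Delta\le EM_\Delta$. If $|\Delta|\le2$, the min--max principle therefore shows that the negative eigenvalues $-\kappa_1^-\le-\kappa_2^-\le\cdots$ of $K_\Delta$, if there are any, satisfy
\begin{equation}\label{eq:neg}
\kappa_n^-\le E/n^2 .
\end{equation}

\begin{lemma}\label{lm:bar}
Suppose that $\int_0^1g\ge b$ and $\int_{-1}^0g\ge b$ for some $b\in(0,1]$. Put $c_0:=b^{3/2}/100$ and $\delta:=(c_0/256)^2$, and fix $E\in[0,\delta]$. For every sufficiently large $\Theta$ there is $\theta\in[\Theta,2\Theta]$ such that
\begin{gather}
|\chi(\pm1;\theta,E+\rmi\eps)|\ge\rme^{c_0\sqrt\Theta}\quad\text{for all }\eps\ge0,\label{eq:grow}\\
\|(I+\theta K)^{-1}\|\le\Theta .\label{eq:nonres}
\end{gather}
\end{lemma}

\begin{proof}
(i) \emph{A product formula.} Let $\kappa_n^+$ and $-\kappa_n^-$ be the positive and negative eigenvalues of $K_{(0,1)}$. A complex number $\theta$ is a zero of $\chi(1;\cdot,E)$ exactly when $I+\theta K_{(0,1)}$ has a non-trivial kernel, and that kernel is then spanned by $\chi$. So the zeros are real. They are also simple: integrating $(\chi\,\partial_\theta\chi'-\chi'\,\partial_\theta\chi)'=(g-E)\chi^2$ at a zero gives
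\[
\chi'(1)\,\partial_\theta\chi(1)=-\int_0^1(g-E)\chi^2=\frac1\theta\int_0^1\chi'^2\ne0 .
\]
Since $\chi(1;0,E)=1$, Hadamard's factorization theorem yields
\begin{equation}\label{eq:prod}
\chi(1;\theta,E)=\prod_n(1+\theta\kappa_n^+)\prod_n(1-\theta\kappa_n^-).
\end{equation}

(ii) \emph{The first product.} Let $m:=\lfloor\sqrt{b\Theta}/(2\pi)\rfloor$. For $1\le j\le m$, put
\[
v_j(x):=\sin(\pi mx)\,\one_{[(j-1)/m,\,j/m]}(x),\qquad b_j:=2m\int_0^1gv_j^2\in[0,1].
\]
By the Riemann--Lebesgue lemma,
\[
\frac1m\sum_jb_j=2\int_0^1g(x)\sin^2(\pi mx)\,\rmd x\ge\frac{3b}4
\]
for large $\Theta$. Hence $b_j\ge b/2$ for at least $bm/4$ indices $j$. The $v_j$ live on non-overlapping intervals and $E\le b/4$. So every $v$ in the span of these $v_j$ satisfies
\[
\langle K_{(0,1)}v,v\rangle\ge\frac b4\int_0^1|v|^2=\frac{b\,\|v\|^2}{4\pi^2m^2}\ge\frac{\|v\|^2}{\Theta}.
\]
By min--max, at least $bm/4$ of the $\kappa_n^+$ are at least $1/\Theta$. As $(\log2)/(8\pi)>1/50$, we obtain for large $\Theta$ and all $\theta\ge\Theta$
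\begin{equation}\label{eq:pos}
\prod_n(1+\theta\kappa_n^+)\ge2^{bm/4}\ge\rme^{2c_0\sqrt\Theta}.
\end{equation}

(iii) \emph{The second product.} Write $\log^-t:=\max(-\log t,0)$. For $w\ge0$,
\[
\int_1^2\log^-|1-tw|\,\rmd t\le32\min(1,w).
\]
Indeed, for $w\le\frac14$ the integrand is at most $4w$. For $w>\frac14$ the integral is at most $w^{-1}\int_0^2\log^-|1-t|\,\rmd t=2/w\le8$. Together with \eqref{eq:neg}, this gives
\[
\frac1\Theta\int_\Theta^{2\Theta}\sum_n\log^-|1-\theta\kappa_n^-|\,\rmd\theta
\le32\sum_{n\ge1}\min\Bigl(1,\frac{E\Theta}{n^2}\Bigr)\le64\sqrt{E\Theta}\le\frac{c_0\sqrt\Theta}4 .
\]
By Markov's inequality, $\prod_n|1-\theta\kappa_n^-|\ge\rme^{-c_0\sqrt\Theta}$ for all $\theta\in[\Theta,2\Theta]$ outside a set of measure at most $\Theta/4$. For these $\theta$, \eqref{eq:prod} and \eqref{eq:pos} give $|\chi(1;\theta,E)|\ge\rme^{c_0\sqrt\Theta}$.

For $\theta>0$, the zeros of $z\mapsto\chi(1;\theta,z)$ are real, because $\theta z$ must be a Dirichlet eigenvalue of $-\rmd^2/\rmd x^2+\theta g$ on $(0,1)$. Hadamard's theorem in the variable $z$ then shows that $|\chi(1;\theta,E+\rmi\eps)|\ge|\chi(1;\theta,E)|$. The interval $(-1,0)$ is treated by reflection. Thus \eqref{eq:grow} holds outside a set of measure at most $\Theta/2$.

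(iv) \emph{Non-resonance.} Now let $-\kappa_n^-$ denote the negative eigenvalues of $K$, and let $\Theta\ge2$. The bound \eqref{eq:nonres} can fail only if $|1-\theta\kappa_n^-|<1/\Theta$ for some $n$. This forces $\kappa_n^-\ge1/(4\Theta)$, and hence $n\le2\sqrt\Theta$ by \eqref{eq:neg}. Each such $n$ excludes an interval of length $2/(\Theta\kappa_n^-)\le8$.

Altogether we have excluded a set of measure at most $\Theta/2+16\sqrt\Theta$, which is less than $\Theta$ when $\Theta$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Suppose that $g$ vanishes a.e.\ on neither half-line. Replacing $g$ by $g(L\,\cdot)$ with $L$ large does not change $\nu$. So we may assume the hypothesis of Lemma~\ref{lm:bar} for some $b>0$. Let $c_0$ and $\delta$ be as in that lemma.

The essential infimum of $g$ is $0$, so $\nu([0,\delta])>0$ by Lemma~\ref{lm:supp}. By the differentiation theorem for Radon measures, $\eps/\nu([E-\eps,E+\eps])$ has a finite limit as $\eps\downarrow0$ for $\nu$-almost every $E$. Fix such an $E\in[0,\delta]$. Then
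\begin{equation}\label{eq:low}
\liminf_{\eps\downarrow0}\,\im R(E+\rmi\eps)\ge\liminf_{\eps\downarrow0}\frac{\nu([E-\eps,E+\eps])}{2\eps}>0 .
\end{equation}

For large $\Theta$, take $\theta$ from Lemma~\ref{lm:bar}, and set $\eps:=\Theta^{-5}$ and $z:=E+\rmi\eps$. Put $P_0:=I+\theta K$ and $P:=P_0-\rmi\theta\eps M$. Since $\|M\|\le1$, the bound \eqref{eq:nonres}, the Neumann series and the resolvent identity give
\[
\|P^{-1}\|\le2\Theta,\qquad\|P^{-1}-P_0^{-1}\|\le4\Theta^3\eps .
\]
The function $w_0(x):=(1-|x|)/2$ satisfies $\|w_0\|\le1$ and $\langle v,w_0\rangle=v(0)$ for $v\in H_0^1(-1,1)$. Hence $\Gamma:=P^{-1}w_0$ is the Dirichlet Green function:
\[
-\Gamma''+\theta(g-z)\Gamma=\delta_0\ \text{ on }(-1,1),\qquad\Gamma(\pm1)=0 .
\]
The function $P_0^{-1}w_0$ is real, and $\sup|v|\le\|v\|$ on $H_0^1(-1,1)$. Therefore
\begin{equation}\label{eq:Gam}
\sup|\Gamma|\le2\Theta,\qquad\sup|\im\Gamma|\le4\Theta^3\eps .
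\end{equation}

The Wronskian $\Gamma\chi'-\Gamma'\chi$ is constant on each of $(-1,0)$ and $(0,1)$, and tends to $\Gamma(0)$ at the origin. Thus $\Gamma'(\pm1)=-\Gamma(0)/\chi(\pm1;\theta,z)$. Multiply the equation in \eqref{eq:u} by $\Gamma$ and integrate by parts twice over $(-1,1)$. We get
\[
R(z)=u(0)=\theta\int_{-1}^1\Gamma(x)\,\rmd x+\Gamma(0)\left(\frac{u(1)}{\chi(1;\theta,z)}-\frac{u(-1)}{\chi(-1;\theta,z)}\right).
\]
By \eqref{eq:u}, \eqref{eq:grow} and \eqref{eq:Gam},
\[
|\im R(z)|\le16\Theta^4\eps+C\Theta\eps^{-2}\rme^{-c_0\sqrt\Theta}
=16\Theta^{-1}+C\Theta^{11}\rme^{-c_0\sqrt\Theta}.
\]
This tends to $0$ as $\Theta\to\infty$, contradicting \eqref{eq:low}.
\end{proof}

\section{Proof of Theorem \ref{th4}}\label{sec:4}

The ``if'' statements are contained in Theorem~\ref{th2}. For the converses, the continuity of $\sigma_T$ lets us choose, for each large $r$, a time $T(r)\ge1$ with $\sigma_{T(r)}=r$. Necessarily $T(r)\to\infty$. Let $Z^r$ be the corresponding process from Section~\ref{sec:mart}. Write $G_r$ and $\Phi_r$ for the first and second primitives of $f(r\,\cdot)$, and put
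\[
\eta^r:=\eta_{T(r)}(x;f)=\int_0^1f(rZ_t^r)\,\rmd t .
\]
With $F(y):=\int_0^yf(u)\,\rmd u$, we have for $\rho>0$
\begin{equation}\label{eq:scal}
G_r(z)=\frac{F(rz)}r,\qquad G_{\rho r}(z)=\frac{G_r(\rho z)}\rho,\qquad\Phi_{\rho r}(z)=\frac{\Phi_r(\rho z)}{\rho^2}.
\end{equation}

We first treat part (a). Changing the sign of $f$ and adding a constant if necessary, we may assume $f\ge0$. Suppose that the law of $\eta^r$ converges to a probability measure $\nu$.

\begin{lemma}\label{lm:lin}
We have $\sup_{r\ge1}\|f(r\,\cdot)\|_*<\infty$.
\end{lemma}

\begin{proof}
It is enough to show that $D(r):=\int_{-1}^1f(rz)\,\rmd z$ stays bounded as $r\to\infty$. This gives $|F(y)|\le C(1+|y|)$, and the lemma then follows from \eqref{eq:scal}.

Suppose that $D(r_n)\to\infty$ for some $r_n\to\infty$. The functions $h_n:=f(r_n\,\cdot)\one_{[-1,1]}/D(r_n)$ are probability densities on $[-1,1]$, so $\|h_n\|_*\le1$. The variables $\omega_n:=\int_0^1h_n(Z_t^{r_n})\,\rmd t$ satisfy $0\le\omega_n\le\eta^{r_n}/D(r_n)$, so they tend to $0$ in probability. They are bounded in $L^2$ by \eqref{eq:L2}. Hence $\EE\omega_n\to0$.

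On the other hand, $\Phi_{h_n}$ is convex, $0\le\Phi_{h_n}(z)\le|z|$, and
\[
\Phi_{h_n}(2)+\Phi_{h_n}(-2)\ge G_{h_n}(1)-G_{h_n}(-1)=1 .
\]
Since $Z_0^{r_n}\to0$ and $Z_1^{r_n}\xrightarrow{d}B_1$, formula \eqref{eq:mean} gives $\liminf\EE\omega_n\ge2\,\PP\{B_1\ge2\}>0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lm:sub}
Every sequence $r_n\to\infty$ has a subsequence along which $G_{r_n}\to G_g$ locally uniformly, for some bounded measurable $g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:lin} and \eqref{eq:L2}, the variables $\eta^r$ are bounded in $L^2$ for large $r$. So $\EE\eta^r$ converges to the mean $m$ of $\nu$, which is finite.

The convex functions $\Phi_r$ are locally equi-Lipschitz and bounded by $C(1+|z|)^2$. Along a subsequence, $\Phi_{r_n}$ therefore converges locally uniformly to a convex function $\Phi$ with $\Phi(0)=0$. Fix $\rho>0$ and pass to the limit in \eqref{eq:mean} along $r=\rho r_n$. Using \eqref{eq:scal}, the invariance principle and the fourth-moment bound of Lemma~\ref{lm:mart}, we obtain $m=2\rho^{-2}\,\EE\,\Phi(\rho B_1)$. Equivalently,
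\[
\int_0^\infty\bigl(\Phi(z)+\Phi(-z)-mz^2\bigr)\,\rme^{-z^2/(2\rho^2)}\,\rmd z=0\qquad\text{for all }\rho>0 .
\]
By uniqueness of Laplace transforms, $\Phi(z)+\Phi(-z)=mz^2$. Thus both $\Phi(z)$ and $mz^2-\Phi(z)$ are convex, so the distribution $\Phi''$ is a function $g$ with $0\le g\le2m$. In particular, $\Phi$ is continuously differentiable. When differentiable convex functions converge to a differentiable limit, their derivatives converge locally uniformly. Hence $G_{r_n}\to\Phi'$, and $\Phi'=G_g$ because $G_{r_n}(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
(a) Take a subsequence and a function $g$ as in Lemma~\ref{lm:sub}. For each $\rho>0$, \eqref{eq:scal} shows that $G_{\rho r_n}\to G_{g(\rho\,\cdot)}$ locally uniformly. By Lemma~\ref{lm:cont},
\[
\eta^{\rho r_n}\xrightarrow{d}\int_0^1g(\rho B_t)\,\rmd t .
\]
The right-hand side therefore has law $\nu$ for every $\rho$. Theorem~\ref{th3} gives $g=g_-+(g_+-g_-)H$ a.e., for some constants $g_\pm$. By L\'evy's law, the support of $\nu$ is the segment with endpoints $g_-$ and $g_+$. So $\nu$ determines these two numbers up to order.

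It follows that the continuous curve
\[
r\mapsto\Bigl(\frac{F(-r)}{-r},\frac{F(r)}r\Bigr)=\bigl(-G_r(-1),G_r(1)\bigr),\qquad r\ge1,
\]
which is bounded, has at most two limit points as $r\to\infty$. The limit set of such a curve is connected, so it is a single point. This is \eqref{eq:Ces}.

(b) Now $f$ is bounded, so the $G_r$ are equi-Lipschitz, and the conclusion of Lemma~\ref{lm:sub} follows from the Arzel\`a--Ascoli theorem. Let $g$ be any resulting limit. As above, $\int_0^1g(\rho(a+B_t))\,\rmd t$ has the law of $\fh(a)$ for every $\rho>0$. Lemma~\ref{lm:supp}, applied to $g$ and $1-g$, gives $0\le g\le1$ a.e.

Let $a<0$, so that $\PP\{\fh(a)=0\}>0$. The local time of $a+B$ at time $1$ is a.s.\ positive in a random neighbourhood of $a$. By the occupation formula, $g$ must vanish a.e.\ in a neighbourhood of $\rho a$. As $\rho$ is arbitrary, $g=0$ a.e.\ on $(-\infty,0)$, and so $g\le H$ a.e. Since $\EE\int_0^1(H-g)(a+B_t)\,\rmd t=0$, we get $g=H$ a.e. For $a>0$, apply this argument to $1-g(-\,\cdot)$ and $-a$, using $1-\fh(a)\stackrel{d}{=}\fh(-a)$. Thus $G_r\to G_H$ as $r\to\infty$, which is \eqref{eq:Ces} with $f_-=0$ and $f_+=1$.
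\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Extend $f$ to $\RR$ by $f(y):=f(\lfloor y\rfloor)$, and let $\sigma^2:=\EE W_1^2$. Every sequence $r_n\to\infty$ has a subsequence along which $g_n:=f(r_n\,\cdot)$ converges weak-$*$ in $L^\infty$ to some $g$. Fix $\rho>0$ and put $m_n:=\lfloor(\rho r_n/\sigma)^2\rfloor$. The $k$th moment of $m_n^{-1}\sum_{j=1}^{m_n}f(W_j)$ equals
\[
k!\int_{0<t_1<\dots<t_k<1}\EE\prod_{i=1}^kg_n\Bigl(\frac{W_{\lceil m_nt_i\rceil}+U_i}{r_n}\Bigr)\,\rmd t_1\cdots\rmd t_k ,
\]
where the $U_i$ are uniform on $[0,1)$ and independent of each other and of the walk. By Gnedenko's local limit theorem and Scheff\'e's lemma, the joint density of the $k$ arguments converges in $L^1(\RR^k)$ to that of $(\rho B_{t_1},\dots,\rho B_{t_k})$. Also, $g_n^{\otimes k}\to g^{\otimes k}$ weak-$*$ in $L^\infty(\RR^k)$. Hence all moments converge to those of the bounded variable $\int_0^1g(\rho B_t)\,\rmd t$.

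The law of this variable is therefore the assumed limit law, whatever the value of $\rho$. The proof now ends as in part (a). For Brownian motion, use the times $T=(\rho r_n)^2$. The argument is the same, and the densities are exactly Gaussian.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The one-sided bound in Theorem~\ref{th4}(a) plays the part of a Tauberian condition, and the theorem fails without it. Take $\lambda=c=1$, $x=0$ and $f=F'$, where
\[
F(y):=\sum_{n\ge2}2^n\max\bigl(1-|y-2^n|,\,0\bigr).
\]
Then $F(y)/y$ has no limit at $+\infty$, while $0\le G_r(z)\le2|z|$. On each compact subset of $(0,\infty)$, the function $G_r$ vanishes outside a bounded number of intervals of length $2/r$. Hence $\Phi_r\to0$ locally uniformly. For each $t>0$, moreover, $G_r(Z_t^r)\to0$ in probability, because the limit law of $Z_t^r$ is continuous. By the fourth-moment bound, every term on the right of \eqref{eq:mart} tends to zero in probability. So $\eta_T(0;f+H)$ obeys the arcsine law in the limit, although $f+H$ violates \eqref{eq:Ces}.

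Theorem~\ref{th3} is specific to dimension one. In the plane, each dilation of $g(z)=\cos(\arg z+\log|z|)$ coincides with a rotation of it. The law of its time average along planar Brownian motion is therefore scale invariant, but $g$ is not constant on rays.

One case remains open. For $a\ne0$, Theorem~\ref{th4}(b) characterizes convergence to the particular law obtained in \cite{BR}, but we have not excluded limits other than \eqref{eq:lim}. The proof of Lemma~\ref{lm:FK} does not extend to this case, because the starting point then varies with the time horizon.

\end{document}
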